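\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Finite group actions on definite $4$-manifolds]{Equivariant homotopy types of finite group actions on definite $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act smoothly on a closed positive definite $4$-manifold $X$ with $H_1(X;\Z)=0$. Suppose that $G$ has odd order, or that $G$ is cyclic and sends no class of square one to its negative. We construct an equivariant homology equivalence from $X$ to an equivariant connected sum of linear actions. It is a homeomorphism on singular sets, preserves the tangential representations and the weights of line bundles, and is an equivariant homotopy equivalence if $X$ is simply-connected. In particular, a group of odd order acting on $X$ is a subgroup of $PU(3)$. We also determine the fixed point data and weights of every orientation-preserving involution of $X$, with no hypothesis on its action on cohomology.
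\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented, smooth $4$-manifold with positive definite intersection form and $H_1(X;\Z)=0$. Let $G$ be a non-trivial finite group acting on $X$. All actions will be smooth, effective and orientation-preserving. By Donaldson's theorem \cite{don}, $H^2(X;\Z)$ has an orthonormal basis $\{e_a\}_{a\in A}$. We say that $G$ \emph{reverses a class} if $ge_a=-e_a$ for some $g\in G$ and $a\in A$. If no class is reversed, which is automatic when $|G|$ is odd, we choose the signs so that $G$ permutes the basis.

The \emph{singular set} $\Sing(X)$ consists of the points $x$ whose stabiliser $G_x$ is non-trivial. The \emph{weight} at $x$ of an equivariant line bundle is the character by which $G_x$ acts on its fibre. A fixed point is \emph{toral} if $G$ acts on the tangent space there through a maximal torus of $SO(4)$. The standard examples of actions are \emph{equivariant connected sums of linear actions}. They are obtained from a linear action on $S^4$ or $\CP^2$ by repeatedly attaching $G\times_H\CP^2$ along an orbit $G/H$, with $H$ acting linearly on $\CP^2$.

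\medskip
{\bf Problem:} Decide whether the action on $X$ has the singular set, the weights and the equivariant homotopy type of a standard example.
\medskip

Our main result solves this problem for all groups of odd order, and for cyclic groups of any order which reverse no class.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $G$ has odd order.
\item[(b)] $G$ reverses no class, and $G$ is cyclic or, more generally, has a toral fixed point.
\end{itemize}
Then there are an equivariant connected sum of linear actions $X'$ and a $G$-map $f:X\to X'$ of degree one with the following properties.
\begin{itemize}
\item[(1)] The map $f$ is an isomorphism on integral homology. If $X$ is simply-connected, then $f$ is a $G$-homotopy equivalence.
\item[(2)] The map $f$ restricts to a homeomorphism $\Sing(X)\to\Sing(X')$. For $x\in\Sing(X)$ we have $G_x=G_{f(x)}$, and $T_xX\cong T_{f(x)}X'$ as oriented representations.
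\item[(3)] For every subgroup $H\subseteq G$, pullback by $f$ is a weight-preserving bijection on isomorphism classes of $H$-equivariant line bundles.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:pu3}
A group of odd order acts on some such $X$ if and only if it embeds in $PU(3)$. If the action has no fixed point, as is the case whenever the group is non-abelian, then the group has an abelian normal subgroup of index $3$ and fixes exactly one of the classes $e_a$.
\end{corollary}

For involutions we can also treat reversed classes. Here complex conjugation on $\CP^2$ counts as a linear action, and fixed surfaces may be non-orientable.

\begin{theorem}\label{thm:inv}
Let $G=\Z_2$, with arbitrary action on $H^2(X;\Z)$. Then there are an equivariant connected sum of linear actions $X'$, an equivariant isometry $H^2(X';\Z)\cong H^2(X;\Z)$ and a diffeomorphism $X^G\cong (X')^G$ with the following properties.
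\begin{itemize}
\item[(1)] Corresponding fixed surfaces have the same normal Euler number and the same homology class, taken mod $2$ if they are non-orientable. Every orientable fixed surface is a sphere.
\item[(2)] Corresponding invariant classes lift to equivariant line bundles with the same weights.
\end{itemize}
\end{theorem}

Hambleton and Lee \cite{hl2} used equivariant Yang--Mills theory to compare homologically trivial actions with connected sums. Hambleton and Tanase \cite[Theorem A]{ht} proved that an action of a cyclic group of odd order on a simply-connected $X$ has the singular set, rotation numbers and homology representation of a connected sum. Baraglia \cite[Theorem 1.1]{bar2} recently reproved this for $G=\Z_p$ by Seiberg--Witten theory. He included $p=2$ when no class is reversed, and he showed that the weights of line bundles agree as well.

Theorem \ref{thm:main} extends Baraglia's theorem to composite orders and to non-cyclic groups. It also realises the agreement of invariants by an equivariant map, which neither \cite{ht} nor \cite{bar2} provides. Theorem \ref{thm:inv} removes Baraglia's hypothesis at $p=2$. For $b_2(X)=1$, Corollary \ref{cor:pu3} is contained in work of Wilczy\'nski \cite{wil} and Hambleton--Lee \cite{hl1}, and the groups acting trivially on homology were studied by McCooey \cite{mc}. Theorem \ref{thm:main} also reduces the odd order case of the homological Nielsen realisation problem studied in \cite{pes} to a question about connected sums. Our results do not cover cyclic groups of order greater than $2$ which reverse a class, nor general non-cyclic groups of even order.

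Several ideas in the proof come from \cite{bar2}: the use of the equivariant Donaldson theorem of \cite{bar} for spin$^c$-structures of small index, the Frobenius algebra of the fixed point set, and a partial order on the classes $e_a$. In \cite{bar2} the index is expanded into congruences mod $p$. We keep it as an element of the representation ring, where its positivity gives exact relations in equivariant $K$-theory for all subgroups at once. Theorem \ref{thm:inv} has a different proof, based on an inequality of Levine, Ruberman and Strle \cite{lrs}.

\subsection{Structure of the paper}
Section \ref{sec:index} contains the input from gauge theory. In Section \ref{sec:loc} we localise at a group element and derive relations between line bundles. The connected sum is built in Section \ref{sec:sum} and the map $f$ in Section \ref{sec:map}. This proves Theorem \ref{thm:main} in case (b). Section \ref{sec:odd} deals with groups of odd order and Section \ref{sec:inv} with involutions.

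\section{Index theorems}\label{sec:index}

\begin{lemma}\label{lem:fix}
Every $g\in G$ has a fixed point. If $G$ reverses no class and $g\neq1$, then $X^g$ is a disjoint union of points and $2$-spheres, and $\chi(X^g)=|A^g|+2$.
\end{lemma}
\begin{proof}
Let $t$ be the trace of $g$ on $H^2(X;\Z)$. The Lefschetz number of $g$ is $t+2$ and its $g$-signature is $t$. If $X^g$ were empty, both would vanish.

Suppose that no class is reversed, so that $t=|A^g|$. If $g$ has prime order $p$, then by Smith theory $\dim H^1(X^g;\Z_p)$ is the number of cyclotomic summands of $H^2(X;\Z)$. (See \cite[Proposition 2.4]{ed}. The proof is cohomological and needs only $H_1(X;\Z)=0$.) This number is zero. Fixed surfaces are orientable when $p$ is odd, so for every $p$ they are spheres. For general $g$, the components of $X^g$ are closed even-dimensional submanifolds of the fixed set of a power of $g$ of prime order.
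\end{proof}

In particular, every cyclic group has a toral fixed point. Until Section \ref{sec:inv} we assume that $G$ reverses no class. We write $G_a$ for the stabiliser of $a\in A$.

A \emph{character} will always be one-dimensional. A group is not the union of two proper subgroups, so characters $\alpha,\beta$ satisfy
\begin{equation}\label{equ:two}
(\alpha-1)(\beta-1)=0\quad\Longrightarrow\quad \alpha=1\ \text{ or }\ \beta=1.
\end{equation}
Similarly, a group of odd order is not the union of three proper subgroups. We also recall that a subgroup of $SO(4)$ of odd order lies in a maximal torus.

Let $L_a$ be the line bundle with $c_1(L_a)=e_a$, and let $\s$ be the spin$^c$-structure with $c_1(\s)=-\sum_ae_a$. Choose an invariant metric, and use connections with harmonic curvature. If a subgroup $H$ preserves a line bundle or a spin$^c$-structure up to isomorphism, then the connection-preserving lifts of its elements form a central extension $\widetilde H$ of $H$ by $S^1$. We call a splitting of this extension a \emph{linearisation}. A line bundle can be linearised if $H$ has a fixed point. The structure $\s$ can be linearised if $H$ has a toral fixed point, because $U(2)\to SO(4)$ lifts to $Spin^c(4)$.

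We write $\ind{u}$ for the equivariant index of the Dirac operator of $\s$ twisted by a virtual bundle $u$. Then
\begin{equation}\label{equ:dim}
\dim\Big\langle\prod_aL_a^{k_a}\Big\rangle=\sum_a\frac{k_a(k_a-1)}{2}.
\end{equation}
For groups of prime order the next result is \cite[\S\S8--9]{bar}.

\begin{proposition}\label{prop:pos}
Let $H\subseteq G$ preserve a line bundle $L$ up to isomorphism, and let $\widetilde H$ be the extension acting on $\s\otimes L$. Every character of $\widetilde H$ has non-negative multiplicity in $\ind{L}$. Consequently $\ind{L}$ is a genuine representation if $\widetilde H$ is abelian. For any $H$, it is zero if its dimension is $0$, and it is a character if its dimension is $1$.
\end{proposition}
\begin{proof}
Reverse the orientation of $X$, so that $b_1=b_+=0$ and the index becomes $-\ind{L}$. Finite-dimensional approximation of the monopole map \cite{bf}, \cite[\S\S2, 6]{bar} gives a pointed $\widetilde H$-map $S^{V\oplus R}\to S^{V'\oplus R}$ which is the identity on $S^R$. Here $S^1$ acts trivially on $R$ and by scalars on $V$ and $V'$, and $V'-V=\ind{L}$.

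Let $\lambda$ be a character which is the identity on $S^1$; no others occur. Taking fixed points of $\ker\lambda$ gives an $S^1$-map $S^{V_\lambda\oplus R^H}\to S^{V'_\lambda\oplus R^H}$ which is the identity on $S^1$-fixed points. The Borsuk--Ulam theorem for $S^1$ gives $\dim V_\lambda\le\dim V'_\lambda$.

The preimage in $\widetilde H$ of a cyclic group is abelian. So if $\ind{L}$ has dimension $0$, its trace vanishes identically. If it has dimension $1$, its trace has modulus one everywhere, so it has norm one and is irreducible.
\end{proof}

It follows that $\ind{1}=0$, and that $\ind{L}=0$ whenever $L$ is a product of distinct $L_a$. For $a\ne b$ we define
\[
\kappa_a=\ind{L_a^2},\qquad \beta_{ab}=\kappa_b^{-1}\ind{L_aL_b^2},\qquad W_a=\kappa_a^{-1}\ind{L_a^3}.
\]
By Proposition \ref{prop:pos}, $\kappa_a$ is a character, and $\beta_{ab}$ is a character of the extension of $G_a\cap G_b$ acting on $L_a$. The class $W_a$ is a three-dimensional virtual representation of the extension of $G_a$ acting on $L_a$. In a connected sum, $\beta_{ab}$ is the weight of $L_a$ on the summand $b$, and the summand $a$ is $\PP(W_a^*)$.

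We also need the classes of points. Suppose that $H$ acts on $\s$ and fixes $x$. The spinor representations $S_x^\pm$ have equal determinants, and $T_xX\otimes\C={\rm Hom}(S_x^+,S_x^-)$. Isomorphisms $S_x^\pm\cong S_y^\pm$ can be rescaled to respect determinants, and they then induce an oriented isomorphism of tangent representations. If $H$ is abelian, then $S_x^\pm$ are sums of characters, so $x$ is toral. The push-forward $\theta_x\in K_H(X)$ of $1\in K_H(x)$ is supported near $x$ and satisfies
\[
u\theta_x=u|_x\,\theta_x,\qquad \ind{\theta_x}=1,\qquad \theta_x|_x=\bar S_x^+-\bar S_x^-.
\]
If $x$ is isolated in $X^H$, then $S_x^+$ and $S_x^-$ have no common summand.

Suppose instead that $H\ne1$ fixes an oriented sphere $\Sigma$ through $x$. Then $T_xX=T_x\Sigma\oplus N$ is a complex representation, and $N$ is a faithful character. Near $x$, $\s$ is the canonical spin$^c$-structure twisted by a character $\nu_1$. So $S_x^\pm=\nu_1+\nu_2$, where $\nu_2=\nu_1N$. Reversing the orientation of $\Sigma$ interchanges $\nu_1$ and $\nu_2$. The Koszul complex gives
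\begin{equation}\label{equ:koszul}
\theta_x|_\Sigma=(\bar\nu_1-\bar\nu_2)\tau_\Sigma,
\end{equation}
where $\tau_\Sigma$ is the class of a point of $\Sigma$.

\section{Localisation}\label{sec:loc}

For $g\in G$ let $\HH_g(X)=H^{ev}(X^g;\C)$. By Lemma \ref{lem:fix} this algebra has dimension $|A^g|+2$. Its homomorphisms to $\C$ correspond to the components of $X^g$. We use the same symbol for an equivariant bundle and its localised Chern character in $\HH_g(X)$, and for a representation and its trace at $g$.

The Lefschetz index theorem \cite{as} says that $\ind{u}(g)=\int_{X^g}u\,\omega_g$ for an invertible class $\omega_g\in\HH_g(X)$. So $\ind{\ \cdot\ }$ extends to $\HH_g(X)$, and the pairing $\ind{uv}$ is non-degenerate.

\begin{proposition}\label{prop:rel}
\begin{itemize}
\item[(i)] If $a,b\in A^g$ are distinct, then $(L_a-\beta_{ab})(L_b-\beta_{ba})=0$ in $\HH_g(X)$.
\item[(ii)] If $a,b,c$ are distinct, then $\beta_{ac}=\beta_{ab}$ or $\beta_{bc}=\beta_{ba}$ over $G_a\cap G_b\cap G_c$.
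\item[(iii)] If $b\notin A^g$, then $L_b$ has degree zero on every sphere in $X^g$.
\end{itemize}
\end{proposition}
\begin{proof}
Linearise over the cyclic group $C$ generated by $g$. We have $\ind{1}=\ind{L_c}=0$ and $\ind{L_cL_{c'}}=\kappa_c\delta_{cc'}$ for $c,c'\in A^g$. So $1$ and the $L_c$ span a hyperplane in $\HH_g(X)$, and its orthogonal complement consists of the constants.

(i) Let $u=(L_a-\beta_{ab})(L_b-\beta_{ba})\in K_C(X)$. Proposition \ref{prop:pos} and the definition of $\beta$ show that, for each $h\in C$, the class $u$ is orthogonal in $\HH_h(X)$ to $1$ and to every $L_c$ with $c\in A^h$. Hence $u$ is constant in each $\HH_h(X)$, with value $\delta=u|_x$ for any $x\in X^C$. Pairing with $L_a^{-1}$ gives
\[
\delta=\beta_{ab}\beta_{ba}-\gamma,\qquad \gamma=\beta_{ab}\ind{L_a^{-1}L_b}/\ind{L_a^{-1}}.
\]
By (\ref{equ:dim}) and Proposition \ref{prop:pos}, $\gamma$ is a character. At $x$ we now have an equality $L_aL_b+\gamma=\beta_{ba}L_a+\beta_{ab}L_b$ of two-dimensional representations. Taking determinants gives $\gamma=\beta_{ab}\beta_{ba}$, so $\delta=0$.

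(ii) Pairing (i) with $\kappa_c^{-1}L_c^2$ gives
\[
\kappa_c^{-1}\ind{L_aL_bL_c^2}+\beta_{ab}\beta_{ba}=\beta_{ba}\beta_{ac}+\beta_{ab}\beta_{bc}.
\]
All four terms are characters, so $\beta_{ab}\beta_{ba}$ is one of the two terms on the right.

(iii) The product of the $L_{b'}$ over the $C$-orbit of $b$ is orthogonal to $1$ and to every $L_c$ with $c\in A^g$. So it is constant, and has degree zero on a fixed sphere. All of its factors have the same degree there.
\end{proof}

In the rest of this section and the next two we work in one of two settings. In each we normalise the linearisations.

\medskip
{\bf Case (S).} The group $G$ has a toral fixed point $o$. Put $A_*=A$. We linearise $\s$ arbitrarily, and we linearise $L_a$ over $G_a$ by requiring its weight at $o$ to be trivial.

\medskip
{\bf Case (P).} The group $G$ has odd order and fixes an element $0\in A$, and the following conditions hold.
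\begin{itemize}
\item[(P1)] $W_0$ is a genuine representation, and $G$ acts effectively on $\PP(W_0^*)$.
\item[(P2)] $\prod_i(L_0-\lambda_i)=0$ in every $\HH_g(X)$, where $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of a lift of $g$ on $W_0$.
\item[(P3)] $G_a$ has a fixed point for each $a\neq0$.
\end{itemize}
Put $A_*=A\setminus\{0\}$. We linearise $L_a$ for $a\in A_*$ by requiring $\beta_{a0}=1$, and $\s\otimes L_0^2$ by requiring $\kappa_0=1$. Over a subgroup with a fixed point we also choose a splitting of the extension $\widetilde G$ acting on $L_0$. This linearises $L_0$ and $\s$, and the choice will not matter.

\medskip
In both cases the normalisations are invariant under conjugation, and the groups $G_x$ and $G_a$, for $a\in A_*$, are abelian. Put $\xi_a=L_a-1$ for $a\in A_*$. Then $\ind{\xi_a}=0$ and $\ind{\xi_a\xi_b}=\kappa_a\delta_{ab}$. Moreover
\begin{equation}\label{equ:root}
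\theta_o\xi_a=0\ \text{ in case (S)},\qquad (L_0-\beta_{0a})\xi_a=0\ \text{ in case (P)}.
\end{equation}
Consider the elements $1,\theta_o$ in case (S), or $1,L_0,L_0^2$ in case (P). They have a non-degenerate Gram matrix, and by (\ref{equ:root}) they are orthogonal to the $\xi_a$. Together with the $\xi_a$ for $a\in A_*^g$, they therefore form a basis of $\HH_g(X)$, which we call the \emph{standard basis}. The constant term of $\theta_o$ vanishes on every component of $X^g$ except an isolated point $o$. This proves the following.

\begin{lemma}\label{lem:sep}
The components of $X^g$, other than $\{o\}$ in case {\rm(S)}, are distinguished from one another by the eigenvalues of $g$ on the bundles $L_a$, $a\in A^g$.
\end{lemma}

\begin{lemma}\label{lem:order}
Let $B$ be a proper subset of $A_*$. Then there is $b\in A_*\setminus B$ such that $\beta_{cb}=1$ for all other $c\in A_*\setminus B$.
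\end{lemma}
\begin{proof}
For distinct $a,b\in A_*$, one of $\beta_{ab},\beta_{ba}$ is trivial. In case (S) this follows from Proposition \ref{prop:rel}(i) restricted to $o$, together with (\ref{equ:two}). In case (P) it is Proposition \ref{prop:rel}(ii) with $c=0$.

For a subgroup $J$ and distinct $a,b\in A_*^J$, write $a>_Jb$ if $\beta_{ab}|_J\ne1$. This relation is antisymmetric. Proposition \ref{prop:rel}(ii) shows that it is transitive, and that any two elements greater than a third are comparable.

Suppose that $\beta_{cb}\neq1$ and put $J=G_b\cap G_c$. The abelian group $G_b$ acts on the finite totally ordered set $\{a: a>_Jb\}$ and preserves the order, so it acts trivially. Thus $\beta_{cb}\ne1$ implies $G_b\subseteq G_c$. Now choose a stabiliser $H$ of largest order among the elements of $A_*\setminus B$. Take $b$ to be $>_H$-maximal among the elements of $A_*\setminus B$ with stabiliser $H$.
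\end{proof}

\section{Construction of the connected sum}\label{sec:sum}

In case (S) let $Y_0$ be the unit sphere in $T_oX\oplus\mathbb{R}$. We identify a neighbourhood of one pole with a neighbourhood of $o\in X$, together with its equivariant spin$^c$-structure, and call this pole $o$ as well. In case (P) let $Y_0=\PP(W_0^*)$. We give it the bundle $L_0=\mathcal{O}(1)$ and the canonical spin$^c$-structure twisted by $\mathcal{O}(-2)$.

Let $Y$ be $Y_0$, or a manifold already obtained from $Y_0$ by the following operation. Choose a point $y\in Y$, different from $o$ in case (S), and let $H=G_y$. Choose a character $\kappa$ contained in $S_y^-$ and put $U=\bar\kappa S_y^+$. Give $\PP(\C\oplus U)$ the canonical spin$^c$-structure twisted by $\kappa\,\mathcal{O}(-2)$. At $p=[1:0]$ we have
\[
S_p^-=\kappa U=S_y^+,\qquad S_p^+=\kappa+\kappa\det U=S_y^-.
\]
So we can form the equivariant connected sum $\widehat Y$ of $Y$ and $G\times_H\PP(\C\oplus U)$ along the orbit of $y$, and the spin$^c$-structures glue. We call $\widehat Y$ a \emph{blow-up} of $Y$. Locally it is a complex blow-up, for a complex structure inducing the opposite orientation.

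Let $b$ label the new summand at $y$, and let $\pi:\widehat Y\to Y$ collapse the \emph{exceptional sphere} $E_b=\PP(U)$ and its translates. The bundle $L_b$ is $\mathcal{O}(1)$ on the new summand, and it is equivariantly trivial away from $E_b$. By excision, for $u\in K_H(Y)$,
\[
\ind{L_b^k\,\pi^*u}=\ind{u}+\kappa\,u|_y\sum_i(-1)^iH^i\big(\PP(\C\oplus U);\mathcal{O}(k-2)\big).
\]
Hence in $\widehat Y$, for every old class $a$, we have
\begin{equation}\label{equ:blow}
\kappa_b=\kappa,\quad W_b=1+\bar U,\quad \beta_{ab}=L_a|_y,\quad \beta_{ba}=1,\quad \xi_b\,\pi^*u=u|_y\,\xi_b.
\end{equation}

A \emph{model} is a manifold obtained from $Y_0$ by finitely many blow-ups. Models are equivariant connected sums of linear actions, and they satisfy the normalisations of Section \ref{sec:loc}. So their algebras $\HH_g$ have standard bases, and Lemma \ref{lem:sep} applies to them. The next lemma lets us pass from single elements to subgroups.

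\begin{lemma}\label{lem:point}
Let $Y$ be a model and $H$ an abelian subgroup, over which $L_0$ is linearised in case {\rm(P)}. For each $g\in H$ let $F_g$ be an $H$-invariant component of $Y^g$, different from $\{o\}$ in case {\rm(S)}. Suppose that for each $H$-fixed class $a$ of $Y$, the eigenvalue $m_a(g)$ of $g$ on $L_a|_{F_g}$ defines a character $m_a$ of $H$. Then some point of $Y^H$, different from $o$ in case {\rm(S)}, lies in every $F_g$.
\end{lemma}
\begin{proof}
Regard $Y$ as a model for $H$, blown up one $H$-orbit at a time, and use induction. If $Y=S^4$, take the pole opposite to $o$. If $Y=\PP(W_0^*)$, write $W_0|_H=\lambda_1+\lambda_2+\lambda_3$. Then $H$ is the union of the kernels of the three characters $m_0\bar\lambda_i$. As $|H|$ is odd, $m_0=\lambda_i$ for some $i$, and we take the corresponding point.

Let $\pi:Y\to Y^-$ be the blow-up of an $H$-orbit $O$, and let $F_g^-$ be the component of $(Y^-)^g$ containing $\pi(F_g)$. By induction there is an $H$-fixed point $y^-$ in every $F_g^-$.

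Suppose that $|O|>1$. Since $F_g$ is $H$-invariant, it does not lie in one of the new exceptional spheres. So it is the strict transform of $F_g^-$, and it contains $\pi^{-1}(y^-)$.

Suppose that $O=\{p\}$, with new class $b$. If a class $a$ is not fixed by $H$, then the preimage of $E_a$ contains no $H$-fixed point, so $L_a$ has trivial weight at $H$-fixed points. By Lemma \ref{lem:sep}, the set $H_1=\{g: p\in F_g^-\}$ therefore consists of those $g$ which have the same eigenvalue on $L_a|_p$ and $L_a|_{y^-}$ for all $H$-fixed $a$. So $H_1$ is a subgroup. If $g\notin H_1$, then $F_g$ misses $E_b$ and $m_b(g)=1$. Thus $H=H_1\cup\ker m_b$.

If $H_1\ne H$, then $m_b=1$ and $y^-\neq p$, and we put $y=\pi^{-1}(y^-)$. If $H_1=H$, then every $F_g$ meets $E_b$, so $m_b(g)$ is an eigenvalue of $g$ on $\bar U$. By (\ref{equ:two}), $m_b$ is a summand of $\bar U$, and we let $y$ be the corresponding fixed point of $E_b$. In both cases $\pi(y)\in F_g^-$ and $L_b|_y=m_b$. Lemma \ref{lem:sep} gives $y\in F_g$.
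\end{proof}

\begin{definition}
Let $B$ be the $G$-set of exceptional spheres of a model $Y$. A \emph{matching} of $Y$ with $X$ is an equivariant inclusion $B\subseteq A_*$ satisfying two conditions.
\begin{itemize}
\item[(M1)] For every $g$, the linear map $\phi_g:\HH_g(Y)\to\HH_g(X)$ taking each element of the standard basis to the element of the same name is a ring homomorphism.
\item[(M2)] In $X$ we have $\beta_{ba}=1$ whenever $a\in B$ and $b\in A_*\setminus B$.
\end{itemize}
\end{definition}

The maps $\phi_g$ commute with the action of $G$. They preserve $\ind{\ \cdot\ }$, as one sees on the standard basis, so they are injective. The model $Y_0$ is matched with $X$. In case (S) this is because $\theta_o^2=\theta_o|_o\,\theta_o$ in both manifolds, and in case (P) it is (P2).

A component of $X^g$ defines a homomorphism $\HH_g(X)\to\C$. Composing with $\phi_g$ gives a component of $Y^g$, and we say that the first component \emph{lies over} the second. In case (S), only an isolated point $o\in X^g$ lies over $\{o\}$, because $\phi_g(\theta_o)=\theta_o$.

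\begin{lemma}\label{lem:deg}
Let $Y$ be matched with $X$, and let $C\neq1$ be cyclic. Suppose that an oriented sphere $\Sigma\subseteq X^C$ lies over an oriented sphere $\Sigma'\subseteq Y^C$ for a generator of $C$. Then $\Sigma$ lies over $\Sigma'$ for all $g\in C\setminus\{1\}$. Moreover there is an integer $d$, independent of such $g$, with $\phi_g(\tau_{\Sigma'})|_\Sigma=d\,\tau_\Sigma$.
\end{lemma}
\begin{proof}
For the first claim apply Lemma \ref{lem:point} to $H=C$ and the components over which $\Sigma$ lies. The point obtained is on $\Sigma'$.

The sphere $\Sigma'$ is the strict transform of a fixed sphere in $Y_0$ or of an exceptional sphere. So there are two possibilities. The first is that some $L_a$, with $a$ fixed by $C$, has degree $\pm1$ on $\Sigma'$. Then $\phi_g(L_a)=L_a$ gives $d=\pm\deg L_a|_\Sigma$. The second is that we are in case (S) and $o\in\Sigma'$. Then $\phi_g(\theta_o)=\theta_o$ and (\ref{equ:koszul}) give $d=\pm1$ if $o\in\Sigma$, with the sign determined by the orientations, and $d=0$ otherwise.
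\end{proof}

\begin{theorem}\label{thm:match}
In cases {\rm(S)} and {\rm(P)} there is a model matched with $X$ for which $B=A_*$.
\end{theorem}
\begin{proof}
Let $Y$ be matched with $X$, with $B\neq A_*$. Choose $b$ as in Lemma \ref{lem:order}. We will find a blow-up of $Y$ matched with $X$ along $B\cup Gb$, and the theorem then follows by induction. Write $H,L,\xi,\kappa,W$ for $G_b,L_b,\xi_b,\kappa_b,W_b$. Since $H$ is abelian and the bundles are linearised, $W$ is a genuine representation.

\smallskip
{\bf The centre of the blow-up.} Let $g\in H$. By (M2) and Proposition \ref{prop:rel}(i), $L_a\xi=\beta_{ab}\xi$ for $a\in B^g$. Together with (\ref{equ:root}), this shows that $\xi$ is a common eigenvector for multiplication by $\phi_g(\HH_g(Y))$. The same holds for every $\xi_c$ with $c\in A_*^g\setminus B$, so all these elements are orthogonal to the image of $\phi_g$.

The eigenvalue on $\xi$ is a homomorphism $\HH_g(Y)\to\C$, so it defines a component $F_g$ of $Y^g$. These components satisfy the hypotheses of Lemma \ref{lem:point}, with $m_a=\beta_{ab}$. So there is $y\in Y^H$, different from $o$ in case (S), such that
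\begin{equation}\label{equ:eig}
\phi_g(u)\,\xi=u|_y\,\xi\qquad\text{for all }g\in H,\ u\in\HH_g(Y).
\end{equation}
We take $y$ to be a generic point of its component of $Y^H$. We claim that in every $\HH_g(X)$, $g\in H$,
\begin{equation}\label{equ:square}
\xi^2=\kappa\,\phi_g(\theta_y)+(W-3)\xi.
\end{equation}
Both sides pair with $\phi_g(u)$ to give $\kappa\,u|_y$, and with $\xi$ to give $\kappa(W-3)$. Both pair to zero with the remaining $\xi_c$, because $\ind{\xi^2\xi_c}=\kappa(\beta_{cb}-1)=0$ by the choice of $b$. This proves the claim.

\smallskip
{\bf A cubic relation.} Write $S^\pm=S_y^\pm$ and put $s=W-2-\kappa(\bar S^+-\bar S^-)$. Multiplying (\ref{equ:square}) by $\xi$ and using (\ref{equ:eig}) gives
\begin{equation}\label{equ:cubic}
(L-1)\big(L^2-(W-1)L+s\big)=0.
\end{equation}
Pairing with $L^{-1}$ gives $s=\kappa/\ind{L^{-1}}$, so $s$ is a character. The left side of (\ref{equ:cubic}) is an element of $K_H(X)$ all of whose localised Chern characters vanish. The same is then true of its complex conjugate. Pairing the conjugate with $L^3$ gives
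\begin{equation}\label{equ:dual}
W-1=s(\bar W-1).
\end{equation}

We now prove that
\begin{equation}\label{equ:goal}
G_y=H,\qquad \kappa\bar S^-=1+s,\qquad W=1+\kappa\bar S^+.
\end{equation}
If $H=1$, then $y$ lies in a free orbit and this is clear. Otherwise there are two cases.

\smallskip
{\bf Case 1: $y$ is isolated in $Y^H$.} We have $W+\kappa\bar S^-=2+s+\kappa\bar S^+$, and $S^+,S^-$ have no common summand. So $\kappa\bar S^-$ is contained in $2+s$, and it equals $1+s$ or $2$. In the first case $W=1+\kappa\bar S^+$, as required.

Suppose that $\kappa\bar S^-=2$. Since $S^\pm$ have equal determinants and no common summand, $\kappa\bar S^+=\alpha+\bar\alpha$ with $\alpha\neq1$. So $W=s+\alpha+\bar\alpha$, and (\ref{equ:dual}) becomes $(1-s)(\alpha+\bar\alpha-2)=0$. Thus $H=\ker s\cup\ker\alpha$. Hence $s=1$, and we are in the first case again.

Suppose that $h\in G_y\setminus H$, and let $c=hb$. As $G_y$ is abelian, $G_c=H$ and (\ref{equ:eig}) holds for $\xi_c$ too. By the choice of $b$ we have $\beta_{cb}=1$, and by conjugation $\beta_{bc}=1$. So $\xi\xi_c=0$. Multiplying (\ref{equ:square}) by $\xi_c$ now gives $\bar S^+-\bar S^-=0$, a contradiction.

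\smallskip
{\bf Case 2: $y$ lies on a sphere $\Sigma'\subseteq Y^H$.} Since $y$ is generic, $C=G_y$ is the pointwise stabiliser of $\Sigma'$, which is cyclic. Let $g_0$ generate $C$. The nilpotent element $\phi_{g_0}(\tau_{\Sigma'})$ is non-zero. So some sphere $\Sigma\subseteq X^C$ lies over $\Sigma'$, with $d\ne0$ in Lemma \ref{lem:deg}.

Here $S^+=S^-=\nu_1+\nu_2$, so $W=2+s$, and (\ref{equ:square}) reads $(L-1)(L-s)=\kappa\,\phi_g(\theta_y)$. Let $L$ have weight $m$ and degree $k$ on $\Sigma$. Restricting to $\Sigma$ and using (\ref{equ:koszul}), we obtain
\[
(m-1)(m-s)=0,\qquad km(2m-1-s)=d\kappa(\bar\nu_1-\bar\nu_2).
\]
These hold at every $g\neq1$ in $H$, and trivially at $g=1$, so they hold in $R(H)$. The right side of the second equation is non-zero, so $k\neq0$. By Proposition \ref{prop:rel}(iii), $g_0$ fixes $b$, so $C=H$.

By (\ref{equ:two}), $m=1$ or $m=s$. If $m=s\ne1$, then (\ref{equ:cubic}), which reads $(L-1)^2(L-s)=0$, forces $k=0$. So $m=1$ and $k(1-s)=d\kappa(\bar\nu_1-\bar\nu_2)$. Comparing summands gives $\kappa\bar S^\pm=1+s$. This proves (\ref{equ:goal}).

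\smallskip
{\bf The blow-up.} By (\ref{equ:goal}), $\kappa$ is contained in $S_y^-$. Blow up $Y$ at $y$ using $\kappa$, and identify the new exceptional spheres with $Gb$. By (\ref{equ:blow}) and (\ref{equ:goal}), the new class has the same $\kappa_b$ and $W_b$ in $\widehat Y$ as in $X$.

Equation (\ref{equ:eig}) holds in $\widehat Y$ with $\pi^*$ in place of $\phi_g$. So does (\ref{equ:square}), by the same pairing argument. In both $X$ and $\widehat Y$ we have $\xi_b\xi_c=0$ for $c\in Gb\setminus\{b\}$. These relations and their conjugates give all products involving the new basis elements, so (M1) holds for $\widehat Y$. Condition (M2) follows from the choice of $b$.
\end{proof}

\section{Singular sets and the equivariant map}\label{sec:map}

Let $Y$ be the model given by Theorem \ref{thm:match}. Each $\phi_g$ is now an isomorphism. So the components of $X^g$ correspond bijectively to those of $Y^g$, points to points and spheres to spheres, compatibly with the action of $G$.

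Let $x\in\Sing(X)$. There is $y\in Y^{G_x}$ such that, for every $g\in G_x$, the component of $X^g$ containing $x$ corresponds to the component of $Y^g$ containing $y$. For $x=o$ we take $y=o$, and otherwise we use Lemma \ref{lem:point}. We call $y$ a \emph{partner} of $x$. Since $\theta_x$ and $\theta_y$ represent evaluation at $x$ and $y$, we have
\begin{equation}\label{equ:partner}
\phi_g(\theta_y)=\theta_x\ \text{ for }g\in G_x,\qquad L_a|_x=L_a|_y\ \text{ over }G_x\cap G_a.
\end{equation}

\begin{proposition}\label{prop:sing}
There is a $G$-homeomorphism $f:\Sing(X)\to\Sing(Y)$ which preserves oriented tangent representations. For every $a\in A$, the $G_a$-equivariant line bundle ${\rm Hom}(L_a,f^*L_a)$ is equivariantly trivial. In case {\rm(S)}, $f$ can be taken to be the identity near $o$.
\end{proposition}
\begin{proof}
Call a point a \emph{vertex} if it is an isolated fixed point of some element of $G$. All stabilisers act through a maximal torus. By (\ref{equ:two}), a singular point which is not a vertex lies on a unique fixed sphere, and its stabiliser is the pointwise stabiliser of that sphere.

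\smallskip
{\bf Vertices.} Let $x$ be isolated in $X^g$. Its partner $y$ is the corresponding isolated point of $Y^g$, so it is unique. The abelian group $G_y$ commutes with $g$ and fixes $y$, so it fixes $x$. Thus $G_x=G_y$. It follows that $x\mapsto y$ is an equivariant bijection between the two sets of vertices. By (\ref{equ:partner}),
\[
\bar S_x^+-\bar S_x^-=\ind{\theta_x^2}=\ind{\theta_y^2}=\bar S_y^+-\bar S_y^-.
\]
There is no cancellation on either side, so $S_x^\pm\cong S_y^\pm$.

\smallskip
{\bf Spheres.} Let $\Sigma\subseteq X$ be a fixed sphere with pointwise stabiliser $C$. By Lemma \ref{lem:deg}, it corresponds to the same sphere $\Sigma'\subseteq Y$ for all $g\in C\setminus\{1\}$. Apply the same lemma to the pointwise stabiliser $C'\supseteq C$ of $\Sigma'$. The sphere in $X^{C'}$ corresponding to $\Sigma'$ must be $\Sigma$, so $C'=C$. We obtain an equivariant bijection between fixed spheres. A vertex lies on $\Sigma$ exactly when its partner lies on $\Sigma'$.

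Apply (\ref{equ:koszul}) and (\ref{equ:partner}) at a generic point of $\Sigma$. This gives $d(\bar\nu_1'-\bar\nu_2')=\bar\nu_1-\bar\nu_2$ in $R(C)$, where primes refer to $\Sigma'$. So $d=\pm1$. Orient $\Sigma'$ so that $d=1$. Then $\nu_i'=\nu_i$, and the tangent representations along the two spheres agree.

Let $N$ be the common setwise stabiliser of $\Sigma$ and $\Sigma'$. It fixes a point of $\Sigma'$. In case (P) this is because $|N|$ is odd. In case (S), either $o\in\Sigma'$, or $\Sigma'$ is the strict transform of some $\PP(U)$ on which the abelian group $N$ acts linearly.

If $N=C$, then neither sphere contains a vertex, and we choose any orientation-preserving diffeomorphism $\Sigma\to\Sigma'$. Otherwise the fixed point is a vertex $y$, the partner of a vertex $x\in\Sigma$. Then $N$ acts on each sphere by rotations, and the two poles are the only vertices on it. The isomorphisms $S_x^\pm\cong S_y^\pm$ induce an isomorphism $T_xX\cong T_yY$. It takes $T_x\Sigma$ to $T_y\Sigma'$, and preserves their orientations because $\nu_1=\nu_1'$. So there is an orientation-preserving $N$-diffeomorphism $\Sigma\to\Sigma'$ taking $x$ to $y$.

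If $o\in\Sigma$, we choose the diffeomorphism to be the identity near $o$. Making these choices for one sphere in each orbit defines $f$.

\smallskip
{\bf Line bundles.} By (\ref{equ:partner}), the stabilisers in $G_a$ act trivially on the fibres of ${\rm Hom}(L_a,f^*L_a)$. This bundle has degree zero on every fixed sphere. If $C\subseteq G_a$ this follows from $d=1$, and otherwise from Proposition \ref{prop:rel}(iii). So the bundle descends to $\Sing(X)/G_a$. That space is a finite union of points and $2$-spheres with finitely many points identified. The descended bundle has degree zero on each sphere, so it is trivial.
\end{proof}

\begin{proposition}\label{prop:ext}
In cases {\rm(S)} and {\rm(P)}, the conclusions of Theorem \ref{thm:main} hold with $X'=Y$.
\end{proposition}
\begin{proof}
In case (S), extend $f$ by the identity over a small invariant ball $D$ about $o$, and let $X_1,Y_1$ be the complements of its interior. The trivialisations of Proposition \ref{prop:sing} extend over $D$, since $\Sing(X)\cup D$ equivariantly deformation retracts to $\Sing(X)$. In case (P), let $X_1=X$ and $Y_1=Y$. Put $Z=\partial X_1\cup\Sing(X_1)$.

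Let $\mathcal{E}\to X_1$ be the bundle whose fibre over $x$ consists of a point $y\in Y_1$ together with unitary isomorphisms $L_a|_x\to L_a|_y$ for all $a\in A$. The group $G$ acts on $\mathcal{E}$; in case (P) the scalars in $\widetilde G$ cancel. Choosing trivialisations for one $a$ in each orbit gives an equivariant section of $\mathcal{E}$ over $Z$.

The structure group of $\mathcal{E}$ is the torus $\mathbb{T}=U(1)^A$. Its fibre is the homotopy fibre of the map $Y_1\to B\mathbb{T}$ classifying the $L_a$. This fibre is $2$-connected, and by the Hurewicz theorem its third homotopy group is
\[
\Pi=H_4(B\mathbb{T},Y_1)=H_4(B\mathbb{T})/H_4(Y_1).
\]
The group $G$ permutes the basis of $H_4(B\mathbb{T})$ dual to the monomials $e_ae_b$. In case (S) this is a basis of $\Pi$. In case (P) we get a basis of $\Pi$ by omitting the element dual to $e_0^2$. So $\Pi$ is a permutation module, and the norm map $\Pi_G\to\Pi$ is injective.

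The action on $X_1\setminus Z$ is free, and $X_1\setminus Z$ is a connected oriented manifold. By equivariant obstruction theory \cite[II.3]{die} and Poincar\'e duality, the only obstruction to extending the section lies in $H^4_G(X_1,Z;\Pi)\cong\Pi_G$. Forgetting the action sends it, by the norm map, to the ordinary obstruction in
\[
H^4(X_1,Z;\Pi)\cong H^4(X_1,\partial X_1;\Pi)\cong\Pi.
\]
The ordinary obstruction is the class of the difference of the images of $[X]$ and $[Y]$ in $H_4(B\mathbb{T})$. It vanishes because the two intersection forms agree. So the section extends, and we obtain a $G$-map $f:X\to Y$ with $f^*e_a=e_a$.

This map has degree one. In case (S) it is the identity on $D$ and sends $X_1$ to $Y_1$, and in case (P) we have $f^*e_0^2=e_0^2$. Hence $f$ is a homology isomorphism. Part (2) is Proposition \ref{prop:sing}. In particular $f:X^H\to Y^H$ is a homeomorphism for all $H\neq1$. If $X$ is simply-connected, the equivariant Whitehead theorem shows that $f$ is a $G$-homotopy equivalence. Finally, $f$ induces isomorphisms on the Borel cohomology groups $H^2_H(\,\cdot\,;\Z)$, which classify equivariant line bundles. This gives (3).
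\end{proof}

Hypothesis (b) of Theorem \ref{thm:main} is case (S), so the theorem is proved under that hypothesis.

\section{Groups of odd order}\label{sec:odd}

Let $|G|$ be odd. A fixed point of a subgroup is automatically toral, so case (S) applies to every subgroup with a fixed point. It remains to show that if $G$ has no fixed point, then we are in case (P). We first record what case (S) says about a single class.

\begin{lemma}\label{lem:count}
Let $K\neq1$ have a fixed point. Then $\chi(X^K)=|A^K|+2$, and the following hold for each $a\in A^K$.
\begin{itemize}
\item[(i)] $W_a|_K$ is a sum of characters $\lambda_1+\lambda_2+\lambda_3$, and $K$ acts effectively on $\PP(W_a^*)$. Moreover $\prod_i(L_a-\lambda_i)=0$ in $\HH_g(X)$ for all $g\in K$.
\item[(ii)] For $b\in A^K\setminus\{a\}$, the character $\beta_{ab}|_K$ is one of the $\lambda_i$.
\item[(iii)] Let $\lambda$ have multiplicity $\mu$ in $W_a|_K$, and put $Z(a,\lambda)=\{x\in X^K: L_a|_x=\lambda\}$. Then
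\[
\chi(Z(a,\lambda))=\mu+\#\{b\in A^K\setminus\{a\}:\beta_{ab}|_K=\lambda\}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
By Sections \ref{sec:sum} and \ref{sec:map} we may replace $X$ by its model for $K$. The fixed set in $S^4$ has Euler characteristic $2$. Blowing up a fixed point replaces it by $\PP(U)^K$, which has Euler characteristic $2$. Other blow-ups do not change the fixed set. This gives $\chi(X^K)$.

We have $W_a=1+\bar U$, where $U$ is a faithful tangent representation. So (i) follows from (\ref{equ:cubic}) and (\ref{equ:goal}). Just after the blow-up which creates $a$, we have $\beta_{ab}=1$ for all other fixed $b$, and (ii) and (iii) hold by inspection. A later blow-up at a fixed point $y$ creates a class $b$ with $\beta_{ab}=L_a|_y$, which is one of the $\lambda_i$. It increases $\chi(Z(a,L_a|_y))$ by one.
\end{proof}

\begin{lemma}\label{lem:step}
Let $K$ be a normal subgroup of prime index $q$ in a subgroup $M\subseteq G$. Suppose that $K$ has a fixed point and $M$ does not. Then $q=3$, the group $M$ fixes exactly one $a\in A$, and $W_a|_M$ is a genuine irreducible representation.
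\end{lemma}
\begin{proof}
By Lemma \ref{lem:fix}, $K\ne1$. The group $M/K$ acts freely on $X^K$, so $|A^M|\equiv|A^K|\equiv-2\pmod q$. Hence $A^M$ is not empty.

For $a\in A^M$, the group $M$ permutes the three characters in $W_a|_K$, and these are not all equal. As $q$ is odd, either each of them is invariant, or $q=3$ and they are distinct and permuted transitively.

Suppose that the first alternative holds for every $a\in A^M$. For a character $\lambda$ in $W_a|_K$ put
\[
A(a,\lambda)=\{b\in A^M\setminus\{a\}:\beta_{ab}|_K=\lambda\}.
\]
The group $M/K$ acts freely on $Z(a,\lambda)$. By Lemma \ref{lem:count}(iii), $|A(a,\lambda)|$ is congruent to $-1$ or $-2$ mod $q$, so $A(a,\lambda)$ is not empty. Choose $(a,\lambda)$ for which this set is smallest. Choose $b\in A(a,\lambda)$, and a character $\lambda'$ in $W_b|_K$ different from $\beta_{ba}|_K$. Proposition \ref{prop:rel}(ii) gives $A(b,\lambda')\subseteq A(a,\lambda)\setminus\{b\}$, a contradiction.

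So $q=3$, and the second alternative holds for some $a$. Any other $b\in A^M$ would give an invariant character $\beta_{ab}|_K$ in $W_a|_K$. Hence $A^M=\{a\}$.

The extension $\widetilde K$ acting on $L_a$ is abelian and has index $3$ in $\widetilde M$. So every irreducible representation of $\widetilde M$ is either a character or is induced from a non-invariant character of $\widetilde K$. The characters of $\widetilde M$ have non-negative multiplicity in $W_a$, by Proposition \ref{prop:pos}. They restrict to invariant characters of $\widetilde K$, and none of those occurs in $W_a|_K$. So their multiplicities are zero. The remaining multiplicities are determined by $W_a|_K$, and $W_a|_M$ is induced from $\lambda_1$.
\end{proof}

Every subgroup $M\subseteq G$ is solvable \cite{ft}. If $M$ has no fixed point, apply Lemma \ref{lem:step} to the first term without a fixed point in a composition series of $M$. That term fixes exactly one element of $A$. This element is then fixed by the next term, and so on up to $M$. Hence
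\begin{equation}\label{equ:unique}
X^M=\emptyset\quad\Longrightarrow\quad|A^M|=1.
\end{equation}

\begin{proposition}\label{prop:index3}
If $G$ has no fixed point, then it has a normal subgroup of index $3$ with a fixed point.
\end{proposition}
\begin{proof}
Use induction on $|G|$, and write $A^G=\{0\}$. By (\ref{equ:unique}), $0$ is also the only class fixed by any subgroup without a fixed point. Let $G_1$ be a normal subgroup of prime index. If $G_1$ has a fixed point, we are done by Lemma \ref{lem:step}. Otherwise, by induction, $G_1$ has a normal subgroup $K_1$ of index $3$ with a fixed point.

We claim that $G$ has a normal subgroup $N\ne1$ with a fixed point. If $G_1$ is non-abelian, take $N=[G_1,G_1]\subseteq K_1$. If $G_1$ is abelian, then $W_0$ is an irreducible projective representation of $G_1$ of dimension $3$. It is projectively faithful, by Lemma \ref{lem:count}(i) for cyclic subgroups. So $G_1\cong\Z_3\times\Z_3$. As $|G|$ is odd, $G$ normalises one of the four subgroups of order $3$ in $G_1$, and we take this to be $N$.

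There are two or three distinct characters in $W_0|_N$. Let $K\supseteq N$ be the kernel of the action of $G$ on them, so that $K$ has index $1$ or $3$. Suppose that $K$ has no fixed point. A composition series of $K$ through $N$ then has a term $M\supseteq N$ to which Lemma \ref{lem:step} applies. So $W_0|_M$ is irreducible. By Clifford's theorem, $M$ permutes the characters in $W_0|_N$ transitively, which contradicts $M\subseteq K$. So $K$ has a fixed point, and therefore has index $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and Corollary \ref{cor:pu3}]
If $G$ has a fixed point, we are in case (S), and $G$ lies in a $2$-torus, which embeds in $PU(3)$. Suppose that it has none. By Proposition \ref{prop:index3} and Lemma \ref{lem:step}, $G$ has an abelian normal subgroup of index $3$, it fixes a unique class $0$, and $W_0$ is genuine. Lemma \ref{lem:count}(i) for cyclic subgroups gives the rest of (P1), and also (P2). In particular $G$ embeds in $PU(3)$. Condition (P3) follows from (\ref{equ:unique}), since $G_a$ fixes both $0$ and $a$. Now Proposition \ref{prop:ext} applies. Conversely, every finite subgroup of $PU(3)$ acts on $\CP^2$.
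\end{proof}

\section{Involutions}\label{sec:inv}

Let $Z$ be a closed, smooth, positive definite $4$-manifold with $H_1(Z;\Z)=0$. Let $F\subset Z$ be a closed, connected, smoothly embedded surface. Write $F^2$ for its normal Euler number and $k(F)=\dim H_1(F;\Z_2)$. Let $\ell(F)$ be the least square of an integral lift of the mod $2$ class of $F$. Equivalently, $\ell(F)$ is the number of vectors in an orthonormal basis which have odd intersection with $F$. Then
\begin{equation}\label{equ:lrs}
F^2+2k(F)\ge\ell(F).
\end{equation}
For non-orientable $F$ this is \cite[Theorem 10.1]{lrs}. For orientable $F$ we have $F^2\ge\ell(F)$, so (\ref{equ:lrs}) holds, and it is strict unless $F$ is a sphere.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $g$ be the involution. It has fixed points by Lemma \ref{lem:fix}. We first assume that $X^g$ consists only of surfaces $\Sigma_1,\dots,\Sigma_m$, and put $k_j=k(\Sigma_j)$.

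An orthonormal basis of $H^2(X;\Z)$ consists of $t$ fixed classes, $c$ reversed classes and $r$ interchanged pairs. Let $f_1,\dots,f_r$ be the sums of the pairs. Smith theory \cite[Proposition 2.4]{ed} and the $G$-signature theorem \cite[\S6]{as} give
\begin{equation}\label{equ:sum}
2m=t+2,\qquad \sum_jk_j=c,\qquad \sum_j\Sigma_j^2=t-c.
\end{equation}

\smallskip
{\bf The quotient.} Let $q:X\to Q=X/G$ be the projection and put $F_j=q(\Sigma_j)$. Then $Q$ is a smooth positive definite manifold and $F_j^2=2\Sigma_j^2$. We have $H_1(Q;\Z)=0$ because $g$ has a fixed point.

By Donaldson's theorem, $Q$ has an orthonormal basis. It pulls back to $t+r$ orthogonal invariant vectors of square $2$, each of the form $\pm f_i$ or $\pm e_a\pm e_{a'}$ with $a,a'$ fixed. These vectors span the invariant subspace. So the fixed classes fall into $t/2=m-1$ pairs $\{a,a'\}$, and up to sign the pullbacks are the $f_i$ and the vectors $e_a\pm e_{a'}$. We call these pairs \emph{edges}.

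Each $f_i$ has even intersection with every $\Sigma_j$. Say that the edge $\{a,a'\}$ is \emph{incident} to $j$ if $(e_a+e_{a'})\cdot\Sigma_j$ is odd. Let $n_j$ be the number of edges incident to $j$. Then $\ell(F_j)=2n_j$.

The only non-trivial relation among the mod $2$ classes of the $F_j$ is $\sum_jF_j=0$. Indeed, a relation gives a double cover of $Q$ branched along the surfaces involved. It pulls back to an unbranched double cover of $X$, which is trivial, so the original cover is either trivial or $X$ itself.

It follows that the mod $2$ incidence matrix has rank $m-1$, and that every edge is incident to a positive even number of indices. So $\sum_jn_j\ge2(m-1)=t$. On the other hand, (\ref{equ:lrs}) in $Q$ gives $\Sigma_j^2+k_j\ge n_j$, and by (\ref{equ:sum}) the left sides add up to $t$. So equality holds throughout:
\begin{equation}\label{equ:euler}
\Sigma_j^2=n_j-k_j,\qquad\sum_jn_j=t.
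\end{equation}
In particular, the orientable $\Sigma_j$ are spheres, and each edge is incident to exactly two indices. Since the incidence matrix has rank $m-1$, the edges form a tree on the vertices $1,\dots,m$.

\smallskip
{\bf Homology classes.} Applying (\ref{equ:lrs}) in $X$ gives $\ell(\Sigma_j)\le n_j+k_j$, and so $\sum_j\ell(\Sigma_j)\le t+c$. Arnold's lemma \cite{arn} says that $u\cdot gu\equiv\sum_ju\cdot\Sigma_j\pmod2$ for every class $u$. So each of the $t+c$ fixed or reversed classes has odd intersection with some $\Sigma_j$.

Equality therefore holds again. Each fixed or reversed class has odd intersection with exactly one $\Sigma_j$, no other basis class has odd intersection with any $\Sigma_j$, and $\ell(\Sigma_j)=n_j+k_j$. For an edge $\{a,a'\}$, the class $e_a$ meets the surface at one end oddly and $e_{a'}$ meets the surface at the other end oddly. So, mod $2$, the class of $\Sigma_j$ is the sum of $n_j$ fixed classes, one from each incident edge, and $k_j$ reversed classes. If $\Sigma_j$ is a sphere, then $\Sigma_j^2=n_j$, and its integral class is the sum of these $n_j$ classes with signs.

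\smallskip
{\bf Weights.} Let $\{a,a'\}$ be an edge, and let $\epsilon,\epsilon'$ be the basis vectors of $Q$ which pull back to $e_a\pm e_{a'}$. Linearise $L_a$, and let $(-1)^{w_j}$ be its weight on $\Sigma_j$.

The bundle $L_a^2$ descends to a line bundle on $Q$ with first Chern class $\epsilon+\epsilon'$. Away from the $F_j$, the bundle $L_a$ descends to a square root of it. The obstruction to extending this square root across $F_j$ is $w_j$. Thus $\sum_jw_jF_j=\epsilon+\epsilon'$ mod $2$.

This equation determines $(w_j)$ up to an overall shift. One solution is the function equal to $0$ on one side of the edge in the tree and $1$ on the other side, so this function gives the weights of $L_a$. Each $f_i$ is the class of a bundle $L\otimes g^*L$, which has a linearisation with trivial weights, as observed in \cite[\S4]{bar2}.

\smallskip
{\bf The connected sum.} For each vertex $j$ take $S^4$, with the linear involution fixing a $2$-sphere. For each edge take two copies of $\CP^2$ with the involution $[x:y:z]\mapsto[x:y:-z]$, and join them at their isolated fixed points. Attach the result, at one point of each of its two fixed lines, to the fixed spheres at the ends of the edge.

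At the vertex $j$, attach also $k_j$ copies of $\CP^2$ with complex conjugation. Each copy adds to the fixed surface a summand $\mathbb{RP}^2$ with normal Euler number $-1$, whose mod $2$ class is the new reversed class. Finally, attach $r$ pairs of copies of $\CP^2$ along free orbits.

The resulting manifold $X'$ has the fixed surfaces, Euler numbers (\ref{equ:euler}), homology classes and weights found above. The required isometry identifies the two bases, with signs chosen to match the integral classes of the fixed spheres.

\smallskip
{\bf Isolated points.} For a general involution, first attach a copy of $\CP^2$ at each isolated fixed point. This replaces the point by a fixed sphere whose class is a new basis vector $e_a$. Apply the construction above. The new sphere has $n_j=1$ and $k_j=0$, so in $X'$ it corresponds to the fixed line of the summand labelled $a$. Deleting these summands from $X'$ restores the isolated points. The line bundles of the remaining classes are pulled back under the blow-downs, so their weights still agree.
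\end{proof}

\end{document}
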